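\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Ho}{\mathfrak{H}}
\newcommand{\Go}{\mathfrak{G}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\tr}{tr}

\title{On the typical structure of graphs with smallest eigenvalue at least $-m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use Hoffman graphs to study what most graphs with smallest eigenvalue at least $-m$ look like. For $2\le m\le 7$, we prove that almost every such graph is the intersection graph of a linear $m$-uniform hypergraph, and hence is represented by the standard lattice. For $m\ge8$, almost none of them is represented by the standard lattice, even after scaling by any fixed factor. We also disprove the conjecture that one scaling factor suffices for all graphs with smallest eigenvalue at least $-3$.
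\end{abstract}

\section{Introduction}
All graphs considered here are finite and simple, and $m$ denotes an integer with $m\ge2$.

A graph with adjacency matrix $A$ has smallest eigenvalue at least $-m$ exactly when $A+mI$ is a Gram matrix. The basic examples are the intersection graphs of linear $m$-uniform hypergraphs, for which $A+mI$ is the Gram matrix of $(0,1)$-vectors. More generally, a graph is called $s$-integrable if $s(A+\lceil-\lmin\rceil I)$ is the Gram matrix of vectors in the standard lattice. Cameron, Goethals, Seidel and Shult \cite{CGSS} deduced from the classification of root lattices that a connected graph with smallest eigenvalue at least $-2$ is $1$-integrable once it has more than $36$ vertices. The exceptions are $2$-integrable. How far this description extends below $-2$ has been a guiding question ever since.

The known answers assume large minimum degree. Hoffman \cite{H77} treated the range above $-1-\sqrt2$, and Woo and Neumaier \cite{WN} introduced Hoffman graphs in order to go further. Jang, Koolen, Munemasa and Taniguchi \cite{JKMT} determined the lattices of fat Hoffman graphs with smallest eigenvalue at least $-3$. Building on this, Koolen, Yang and Yang \cite{KYY} proved that graphs with smallest eigenvalue at least $-3$ and large minimum degree are $2$-integrable; see \cite{CKLY} for signed graphs. For general $m$ there are coarse structure theorems \cite{H73,KKY}, and sufficient conditions for being the intersection graph of a linear uniform hypergraph \cite{KYY2}. Some graphs with smallest eigenvalue $-3$ are not $2$-integrable \cite{KRY}, but it has been conjectured that one value of $s$ works for all graphs with smallest eigenvalue at least $-3$ (see \cite[Conjecture~3.15]{BCKW}).

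We show that this conjecture is false, and that at $-4$ no value of $s$ works even for large minimum degree (Theorem~\ref{thm:counter}). Our main purpose is to prove that the description nevertheless survives for almost all graphs, and to find exactly where it stops. Let $g_m(n)$ be the number of graphs on $\{1,\dots,n\}$ with smallest eigenvalue at least $-m$. Let $l_m(n)$ be the number of those which are intersection graphs of linear $m$-uniform hypergraphs, and $i_{m,s}(n)$ the number of those which are $s$-integrable. Our main result (Theorem~\ref{thm:main}) is that
\begin{align*}
\lim_{n\to\infty}\frac{l_m(n)}{g_m(n)}&=1\qquad(2\le m\le7),\\
\lim_{n\to\infty}\frac{i_{m,s}(n)}{g_m(n)}&=0\qquad(m\ge8,\ s\ge1).
\end{align*}
No assumption on the degrees is made. For $m=2$ the graphs counted by $l_m(n)$ are the line graphs, which were enumerated in \cite{CPS}.

The threshold comes from a competition between two families. There are $n^{(m+o(1))n}$ intersection graphs, and $n^{(d/2+o(1))n}$ non-bipartite Ramanujan graphs of degree $d=\lfloor m^2/4\rfloor+1$. The second exponent first exceeds the first at $m=8$. The difficulty is to exclude every other family, with no classification of lattices available. Hoffman graphs reduce the problem to special graphs of bounded degree (Section~\ref{sec:hoffman}). We show that the information in a graph of bounded degree is carried by small pieces which locally form induced trees (Section~\ref{sec:pieces}). An inequality for positive definite matrices (Section~\ref{sec:ineq}) then bounds the total size of these pieces.

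\section{Hoffman graphs with a given slim subgraph}\label{sec:hoffman}

\subsection{Definitions}
In this subsection we fix notation, mostly following \cite{JKMT,WN}. The \emph{graph of} a symmetric matrix $M$ joins distinct indices $x,y$ when $M_{xy}\ne0$. We write $M[U]$ for the principal submatrix on $U$.

\begin{defi}
A \emph{Hoffman graph} $\Ho$ is a graph whose vertices are divided into \emph{slim} and \emph{fat} ones, so that the fat vertices form an independent set and none of them is isolated. The slim vertices induce the \emph{slim subgraph}. The set of neighbors of a fat vertex $f$ is denoted by $N(f)$. Let $A$ be the adjacency matrix of the slim subgraph, and $F$ the incidence matrix of slim and fat vertices. We write $\lmin(\Ho)$ for the smallest eigenvalue of $A-FF^T$, and put
\[
M(\Ho)=A-FF^T+mI.
\]
The graph of $M(\Ho)$ is the \emph{special graph} $\TS(\Ho)$. We let $\Ho_q$ be the result of deleting from $\Ho$ the fat vertices with fewer than $q$ neighbors.
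\end{defi}

\begin{theorem}[Hoffman; see {\cite[Theorem~2.14]{JKMT}}]\label{thm:limit}
Let $\Gamma^p(\Ho)$ be the graph obtained from $\Ho$ by replacing each fat vertex $f$ by a $p$-clique completely joined to $N(f)$. Then $\lmin(\Gamma^p(\Ho))\to\lmin(\Ho)$ as $p\to\infty$.
\end{theorem}

\begin{defi}
An \emph{$m$-cover} of a graph is a multiset of non-empty cliques such that every vertex lies in exactly $m$ of them and every edge in exactly one.
\end{defi}

A graph has an $m$-cover if and only if it is the intersection graph of a linear $m$-uniform hypergraph. Equivalently, it is the slim subgraph of a Hoffman graph with $M(\Ho)=0$, that is, of a sum of copies of the Hoffman graph $\Ho^{(m)}$ of \cite{JKMT}.

\begin{defi}
Let $s$ be a positive integer. A matrix $M$ is \emph{$s$-integrable} if $sM=P^TP$ for an integer matrix $P$. A graph is \emph{$s$-integrable} if $A+\lceil-\lmin\rceil I$ is.
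\end{defi}

If a graph with smallest eigenvalue at least $-m$ is $s$-integrable, then so is $A+mI$, because $I$ is $s$-integrable.

\subsection{Sparse Hoffman graphs}
In this subsection we separate the large cliques of a graph from the rest. Lemmas~\ref{lem:exist} and~\ref{lem:local} are essentially due to Hoffman \cite{H73} and to Kim, Koolen and Yang \cite{KKY}. We prove them in the form needed later.

\begin{defi}
A Hoffman graph $\Ho$ is \emph{$D$-sparse} if every slim vertex has at most $D$ fat neighbors, any two fat vertices have at most $D$ common neighbors, and $\TS(\Ho)$ has maximum degree at most $D$.
\end{defi}

Let $\Ho$ be $D$-sparse. Then $\Ho_q$ is $(D+Dq)$-sparse. For a slim vertex $x$ and a fat vertex $f$, call $y\in N(f)$ \emph{generic for $(x,f)$} if $y\ne x$, $M(\Ho)_{xy}=0$, and no fat vertex other than $f$ is adjacent to both $x$ and $y$. All but at most $D^2+D+1$ vertices of $N(f)$ are generic, and a generic vertex is adjacent to $x$ if and only if $x\in N(f)$.

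\begin{lemma}\label{lem:exist}
There is $D_0=D_0(m)$ such that every graph $\Gamma$ with $\lmin(\Gamma)\ge-m$ is the slim subgraph of a $D_0$-sparse Hoffman graph.
\end{lemma}
\begin{proof}
Let $\tilde K_{2t}$ be a $2t$-clique with an extra vertex joined to half of it. The smallest eigenvalues of $K_{1,t}$ and $\tilde K_{2t}$ tend to $-\infty$. (For the latter, test with $\sqrt{2t}$ on the extra vertex, $-1$ on its neighbors and $1$ elsewhere.) Fix $t=t(m)$ so that neither graph can be an induced subgraph of $\Gamma$. Let $R$ be the Ramsey number $R(t,t)$, and put $k=5tR$.

Let $K$ be a $k$-clique. A vertex outside $K$ has fewer than $t$ neighbors or fewer than $t$ non-neighbors in $K$. Let $Q(K)$ consist of $K$ and the vertices of the second kind. Then a vertex $u\in Q(K)$ has fewer than $R$ non-neighbors in $Q(K)$, and a vertex $u\notin Q(K)$ has fewer than $R$ neighbors in $Q(K)$. Indeed, $R$ such vertices would contain an independent $t$-set or a $t$-clique. The former has a common neighbor in $K$, which gives $K_{1,t}$. The latter gives $\tilde K_{2t}$ together with $u$ and $t$ suitable vertices of $K$.

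It follows that distinct sets $Q(K)$ share fewer than $2R$ vertices. No vertex $x$ lies in $t$ distinct sets $Q_1,\dots,Q_t$. Otherwise we could successively choose neighbors $y_i\in Q_i$ of $x$, lying in no other $Q_j$ and non-adjacent to $y_1,\dots,y_{i-1}$, and obtain $K_{1,t}$.

Attach one fat vertex to each distinct set $Q(K)$. A neighbor of $x$ in the special graph is either a non-neighbor of $x$ in a common set, or lies with $x$ in two sets, or is a neighbor of $x$ in no common set. There are at most $tR+t^2R$ vertices of the first two kinds. Those of the third kind contain no $k$-clique and no independent $t$-set, so there are fewer than $R(t,k)$ of them.
\end{proof}

\begin{lemma}\label{lem:local}
Let $D$, $r$ and $\epsilon>0$ be given, and let $q$ be sufficiently large. If $\Ho$ is $D$-sparse and its slim subgraph has smallest eigenvalue at least $-m$, then every principal submatrix of $M(\Ho_q)+\epsilon I$ of order at most $r$ is positive definite.
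\end{lemma}
\begin{proof}
Let $W$ be a set of at most $r$ slim vertices, and let $\Go$ be the subgraph of $\Ho_q$ induced on $W$ and its fat neighbors. There are finitely many possibilities for $\Go$. By Theorem~\ref{thm:limit}, some $p=p(D,r,\epsilon)$ satisfies $\lmin(\Gamma^p(\Go))<\lmin(\Go)+\epsilon$ for all of them.

For each fat vertex $f$ of $\Go$ we choose $p$ vertices of $N(f)$, one at a time. We require each to be adjacent to no other fat vertex of $\Go$, and to be generic for $(x,f)$ whenever $x$ lies in $W$ or was chosen earlier. This excludes a bounded number of vertices, so it is possible for large $q$. The chosen vertices and $W$ induce $\Gamma^p(\Go)$. Hence $\lmin(\Go)+\epsilon>-m$.
\end{proof}

\begin{prop}\label{prop:normal}
There is $D=D(m)$ such that every graph $\Gamma$ with $\lmin(\Gamma)\ge-m$ is the slim subgraph of a $D$-sparse Hoffman graph $\Ho$ with the following properties.
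\begin{enumerate}
\item Every principal submatrix of $M(\Ho)$ of order at most $3$ is positive semidefinite.
\item There is no component $U$ of $\TS(\Ho)$ for which $M(\Ho)[U]$ is an all-ones matrix.
\item For every fat vertex $f$, the edges of $\Gamma$ whose ends have $f$ as their only common fat neighbor form a connected graph on $N(f)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Go$ be given by Lemma~\ref{lem:exist}. The entries of $M(\Go_q)$ are integers bounded independently of $q$, so only finitely many matrices of order at most $3$ occur. Thus Lemma~\ref{lem:local}, with $\epsilon$ small, gives (i) for $\Go_q$ when $q$ is large. If $q>2(D_0^2+D_0+1)$, then each $x\in N(f)$ has more than $|N(f)|/2$ generic vertices, and (iii) follows.

Now attach a new fat vertex to each component violating (ii). Such a component is a clique of $\Gamma$ in which no two vertices have a common fat neighbor. Hence (iii) holds for the new fat vertices and is preserved for the old ones. The all-ones blocks become zero, so (i) and (ii) hold, and the result is $D$-sparse for a suitable $D$.
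\end{proof}

From now on $D$ is this constant, and we fix one such Hoffman graph $\Ho(\Gamma)$ for each $\Gamma$. By (i), each of its slim vertices has at most $m$ fat neighbors.

\section{An inequality for positive definite matrices}\label{sec:ineq}

Let $M$ be a positive definite matrix with graph $U$. For a vertex $x$ put
\begin{equation}\label{eq:sigma}
\sigma_x(M)=M_{xx}-\frac1{(M^{-1})_{xx}}
=\max_w\Bigl(2\sum_{y\ne x}M_{xy}w_y-\sum_{y,z\ne x}M_{yz}w_yw_z\Bigr).
\end{equation}
Then $0\le\sigma_x<M_{xx}$. The second expression shows that $\sigma_x$ does not increase on passing to a principal submatrix, and that it is a sum of contributions from the components of $U-x$.

Suppose that $U$ is the union of subgraphs $U_1$ and $U_2$ sharing only the vertex $x$. Subtracting $\sigma_x(M[U_2])$ from the $(x,x)$-entry of $M[U_1]$ gives the Schur complement $M_1$, which is positive definite and satisfies $M_1^{-1}=M^{-1}[U_1]$. We call this \emph{eliminating} $U_2$.

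For an edge $xy$, let $t_{xy}$ be the number of triangles containing it, and put
\[
\beta(U)=\sum_{xy\in E(U)}(t_{xy}+2)^{-2}.
\]
If $U$ is connected, let $R_{xy}$ be the effective resistance between the ends of $xy$ when every edge has resistance $1$. Foster's theorem and Rayleigh's monotonicity principle (see \cite{LP}) give
\begin{equation}\label{eq:foster}
\sum_{xy\in E(U)}R_{xy}=|U|-1,\qquad R_{xy}\le\frac2{t_{xy}+2},
\end{equation}
and $R_{xy}\le4/5$ if $xy$ lies on a cycle of length at most $5$.

\begin{lemma}\label{lem:nbr}
If the non-zero off-diagonal entries of $M$ have absolute values in $[1,\omega]$, then
\[
\sigma_x(M)\ge\sum_{y\sim x}\frac1{M_{yy}+\omega t_{xy}}.
\]
\end{lemma}
\begin{proof}
In (\ref{eq:sigma}), take $w_y=\operatorname{sgn}(M_{xy})/(M_{yy}+\omega t_{xy})$ for $y\sim x$ and $w_y=0$ otherwise, and use $2|w_yw_z|\le w_y^2+w_z^2$.
\end{proof}

The induction in the next proof is modelled on the proof by Poljak and Turz\'{\i}k \cite{PT} of Edwards' bound for the maximum cut.

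\begin{theorem}\label{thm:ineq}
Let $\ell\ge7$, $\gamma=\max\{\ell,(\ell^2+6.5)/8\}$ and $c=1/(100\ell^2)$. Let $M$ be a positive definite matrix whose off-diagonal entries are integers and whose diagonal entries are less than $\ell$. If its graph $U$ is connected, then
\[
\sum_{x\in U}\frac{\gamma\,\sigma_x(M)}{\ell-M_{xx}+\sigma_x(M)}\ge|U|-1+c\beta(U).
\]
\end{theorem}
\begin{proof}
Put $b_x=M_{xx}$, $\alpha_x=\gamma/(\ell-b_x+\sigma_x)$ and $v_x=\alpha_x\sigma_x$, so that the left side is $\sum v_x$. Note that $\alpha_x\ge1$, and that $\alpha_x$ depends only on $(M^{-1})_{xx}$. We use induction on $|U|$, the case $|U|=1$ being trivial.

Suppose that a cut vertex $x$ splits $U$ into $U_1$ and $U_2$. Let $M_1$ and $M_2$ be obtained by eliminating $U_2$ and $U_1$. The numbers $\alpha_y$ are unchanged, as are the $\sigma_y$ with $y\ne x$, and $\sigma_x(M)=\sigma_x(M_1)+\sigma_x(M_2)$. So both sides of the inequality are additive, and we may assume that $U$ has no cut vertex.

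Suppose next that $v_x\ge1.01$ for some $x$. Deleting $x$ increases no other $v_y$, since $v_y$ is an increasing function of $\sigma_y$. Lemma~\ref{lem:nbr} with $\omega=\ell$ gives $\sum_{y\sim x}(t_{xy}+1)^{-1}\le\ell^2$, whence $c\beta(U)\le c\beta(U-x)+0.01$. So the result follows by induction.

We may thus assume that $v_x<1.01$ for all $x$. Then
\[
\alpha_x(\ell-b_x)=\gamma-v_x\ge(\ell^2-1.58)/8.
\]
Since $(\ell-b_x)(b_x+\tau)\le(\ell+\tau)^2/4$, we obtain
\begin{equation}\label{eq:key}
\frac{2\alpha_x}{b_x+\tau}\ge\frac{8(\gamma-v_x)}{(\ell+\tau)^2}\ge\frac{\ell^2-1.58}{(\ell+\tau)^2}\qquad(\tau>-b_x).
\end{equation}
If $x\ne y$, $|M_{xy}|\ge2$ and $b_x\ge b_y$, then $\sigma_x\ge4/b_x$, and (\ref{eq:key}) gives $v_x>1.9$. Hence all off-diagonal entries are $0$ or $\pm1$.

Suppose that $U$ is a single edge $xy$. Then (\ref{eq:key}) yields
\[
v_xv_y=\frac{\alpha_x\alpha_y}{b_xb_y}\ge\frac{16}{\ell^4}(\gamma-v_x)(\gamma-v_y).
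\]
This remains true when $v_x$ and $v_y$ are replaced by their mean, because their sum is preserved and their product does not decrease. Therefore $v_x+v_y\ge8\gamma/(\ell^2+4)\ge1+c$, as required.

It remains to treat the case that $U$ is $2$-connected. Put $\tau_{xy}=t_{xy}$ if the edge $xy$ lies on a cycle of length at most $5$, and $\tau_{xy}=-1/\ell$ otherwise. We claim that
\begin{equation}\label{eq:second}
\sigma_x\ge\sum_{y\sim x}\frac1{b_y+\tau_{xy}}.
\end{equation}
For each $y\sim x$ with $\tau_{xy}<0$, choose a neighbor $y'\ne x$ of $y$. Consider the subgraph induced on the neighbors of $x$ and the vertices $y'$. Each pair $\{y,y'\}$ is a component of it, since $xy$ lies on no cycle of length at most $5$. This component contributes $1/(b_y-1/b_{y'})\ge1/(b_y-1/\ell)>0$ to $\sigma_x$. Lemma~\ref{lem:nbr} applies to the remaining neighbors, and (\ref{eq:second}) follows.

By (\ref{eq:second}) and the inequality of arithmetic and geometric means,
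\[
\sum_xv_x\ge\sum_{xy\in E(U)}\Bigl(\frac{2\alpha_x}{b_x+\tau_{xy}}\cdot\frac{2\alpha_y}{b_y+\tau_{xy}}\Bigr)^{1/2}.
\]
In view of (\ref{eq:foster}), it is enough to show that $\rho=2\alpha_x/(b_x+\tau_{xy})$ is at least $R_{xy}+c(t_{xy}+2)^{-2}$ whenever $x\sim y$.

If $\tau_{xy}=-1/\ell$, then (\ref{eq:key}) gives $\rho\ge(\ell^2-1.58)/(\ell^2-2+\ell^{-2})\ge1+c$. If $\tau_{xy}=0$, then $\rho\ge0.96$, while $R_{xy}\le4/5$. Finally let $\tau_{xy}=t\ge1$. We show that $\rho\ge2/(t+1.9)$, which exceeds $2/(t+2)+c(t+2)^{-2}$. For $b_x\le1.9$ this follows from $\alpha_x\ge1$. For $b_x>1.9$ the ratio $(t+1.9)/(b_x+t)$ increases with $t$, so it suffices to consider $t=1$. There (\ref{eq:key}) gives $\rho\ge47.42/64>2/2.9$.
\end{proof}

For the rest of the paper we take
\[
\ell=\sqrt{\max\{m,7\}^2+1/2},
\]
with $\gamma$ and $c$ as in Theorem~\ref{thm:ineq}. Thus $\ell>m$. We have $\gamma=\ell$ for $m\le7$, and $\gamma=(m^2+7)/8$ for $m\ge8$.

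\section{Trees of pieces}\label{sec:pieces}

\subsection{Counting graphs of bounded degree}
In this subsection we encode graphs of bounded degree. An edge which closes a short cycle can be specified with a bounded amount of information, an observation that also underlies Elek's combinatorial cost \cite{Elek}. What we need in addition is that the remaining information lies in induced subgraphs with a tree structure.

\begin{defi}
Let $2\le L\le r$. An \emph{$(L,r)$-system} in a graph is a family $\U$ of pairwise edge-disjoint connected subgraphs, called \emph{pieces}, such that
\begin{enumerate}
\item every piece has at least $2$ and at most $L$ vertices;
\item every cycle of length at most $r$ either lies in one piece, or has at least two edges belonging to no piece.
\end{enumerate}
We put $p(\U)=\sum_{U\in\U}(|U|-1)$ and $\beta(\U)=\sum_{U\in\U}\beta(U)$.
\end{defi}

\begin{lemma}\label{lem:tree}
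Suppose that some pieces of an $(L,r)$-system have a connected union $T$ with at most $r$ vertices. Then $T$ is an induced subgraph, and the incidence graph of these pieces and their vertices is a tree.
\end{lemma}
\begin{proof}
An edge outside $T$ with both ends in $T$ forms a cycle with a path of $T$. This cycle lies in one piece, which must be one of the given pieces. This is a contradiction.

If $x_1U_1x_2\cdots U_kx_1$ is a cycle of the incidence graph, then paths from $x_i$ to $x_{i+1}$ in $U_i$ form a closed trail. The trail is an edge-disjoint union of cycles, each lying in one piece. So the path in $U_1$ is a union of cycles, which is absurd.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $W$ be a $2$-connected graph, $x$ a vertex, and $1\le L<|W|$. Then there is a set $U\ni x$ of $L$ vertices such that $U$ and its complement both induce connected subgraphs.
\end{lemma}
\begin{proof}
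This is well known. Start with $U=\{x\}$, and repeatedly add a neighbor of $U$ which is not a cut vertex of $W-U$. If $W-U$ has cut vertices, then such a neighbor exists in any end block of $W-U$, because $W$ is $2$-connected.
\end{proof}

\begin{prop}\label{prop:count}
Let $\Delta$ and $2\le L\le r$ be given. There are a constant $C$ and a choice of an $(L,r)$-system $\U(\Gamma)$ in every graph $\Gamma$ of maximum degree at most $\Delta$ with the following property. For every $a\ge0$, at most $C^nn^a$ such graphs on a given $n$-set satisfy $\frac{L}{L-1}\,p(\U(\Gamma))\le a$.
\end{prop}
\begin{proof}
Call a cycle \emph{short} if its length is at most $r$. We first describe a deletion step for a graph $H$ of maximum degree at most $\Delta$ and an edge $g$ of $H$.

On the edges at a vertex, take the equivalence relation generated by lying on a common short cycle. Split every vertex into one copy for each class, and call the resulting graph $H'$. It has the same edges as $H$, and every short cycle of $H$ lifts to a cycle of $H'$. Two copies of one vertex are at distance more than $r$ in $H'$. Otherwise a shortest path between any two such copies would project to a short cycle, and its first and last edges would be equivalent.

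Let $x$ be an end of $g$ in $H'$. If the component of $x$ has at most $L$ vertices, let $U$ and $W$ both be this component. Otherwise, let $W$ be the union of the lifted short cycles through the vertices at distance at most $L$ from $x$. Every edge of the component has an end of degree at least $2$, so it lies on a lifted short cycle. By the construction of $H'$, the cycles forming $W$ are linked through common edges. Hence $W$ is $2$-connected and contains the ball of radius $L$ around $x$. Choose $U\subset W$ by Lemma~\ref{lem:grow}. Then all neighbors of $U$ outside $U$ lie in the connected graph $W-U$. In both cases $|W|\le R$ for some $R=R(\Delta,r)$.

The subgraph of $H'$ induced on $U$ projects isomorphically into $H$. The step declares its image to be a piece, and deletes every edge of $H'$ with an end in $U$. In particular it deletes $g$.

Now color the edges of $\Gamma$ with a bounded number of colors, so that edges of the same color are at distance more than $2R$. We run one round for each color. In a round we perform the step simultaneously for all remaining edges of that color, with $H$ the graph at the start of the round. The subgraphs $W$ of one round have disjoint images. After the last round no edge remains. Let $\U(\Gamma)$ consist of all pieces obtained.

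Consider a short cycle of $\Gamma$ and the first round in which it loses an edge. Its lift meets one of the sets $U$. Either it is contained in that piece, or two of its edges have exactly one end in $U$. Such edges are deleted and belong to no piece. So $\U(\Gamma)$ is an $(L,r)$-system.

Finally we recover $\Gamma$ by reversing the rounds. For each round we record the set of images of the vertices $x$, in at most $2^n$ ways. For each step we name the other $|U|-1$ vertices of the piece and, if $U\ne W$, the image $z$ of a vertex of $W-U$. Every end of an edge deleted in this step lies in the piece, or within distance $R$ of $z$ in the graph left after the round. So these edges can be specified in a bounded number of ways. There are at most $\Delta n$ steps, and a step names at most $\frac L{L-1}(|U|-1)$ vertices, since $|U|=L$ when $U\ne W$. The bound follows.
\end{proof}

\subsection{The total size of the pieces}
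In this subsection we prove a bound of Alon--Boppana type. It is important that $r$ does not depend on the maximum degree.

\begin{prop}\label{prop:spectral}
For $L\ge2$ and $\eta,\epsilon>0$ there is $r>L$ with the following property. Let $M$ be a symmetric matrix of order $n$ with integer off-diagonal entries and diagonal entries at most $\ell-\eta$. Suppose that its principal submatrices of order at most $r$ are positive definite. Then every $(L,r)$-system $\U$ in the graph of $M$ satisfies
\[
p(\U)+c\beta(\U)\le\frac\gamma\ell\tr M+\epsilon n.
\]
\end{prop}
\begin{proof}
Put $a=\lceil\ell^2\rceil$, $K=\lceil\gamma\ell/(\eta\epsilon)\rceil$ and $r=(aL)^{K+2}$. Every vertex $x$ lies in fewer than $a$ pieces. Indeed, by Lemma~\ref{lem:tree}, the union $T$ of $a$ pieces through $x$ would satisfy $\sigma_x(M[T])\ge a/\ell>M_{xx}$.

For $x\in U\in\U$, define $T_0(x,U)=\{x\}$ and
\[
T_{k+1}(x,U)=U\cup\bigcup_{y\in U-x}\ \bigcup_{U'\ni y,\ U'\ne U}T_k(y,U').
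\]
Then $|T_k(x,U)|\le(aL)^k$. For $k\le K$ put
\[
\sigma^k_{x,U}=\sigma_x(M[T_k(x,U)]),\qquad\Sigma^k_x=\sum_{U\ni x}\sigma^k_{x,U}.
\]
These numbers are non-decreasing in $k$. Lemma~\ref{lem:tree}, applied to $\bigcup_UT_k(x,U)$, shows that $\Sigma_x^k<M_{xx}$.

Fix $U$ and $k<K$. Take the union of $U$ and all the branches $T_k(y,U')$ with $y\in U$ and $y\in U'\ne U$. By Lemma~\ref{lem:tree} we can eliminate these branches. This leaves a positive definite matrix $M'$ with graph $U$ such that
\[
M'_{xx}=M_{xx}-\Sigma_x^k+\sigma_{x,U}^k,\qquad\sigma_x(M')=\sigma_{x,U}^{k+1}.
\]
In particular, $\ell-M'_{xx}+\sigma_x(M')\ge\ell-M_{xx}+\Sigma_x^k$. Applying Theorem~\ref{thm:ineq} to $M'$ and summing over $U$, we find
\[
p(\U)+c\beta(\U)\le\sum_x\frac{\gamma\,\Sigma_x^{k+1}}{\ell-M_{xx}+\Sigma_x^k}
\le\sum_x\Bigl(\frac\gamma\ell M_{xx}+\frac\gamma\eta(\Sigma_x^{k+1}-\Sigma_x^k)\Bigr).
\]
Averaging over $k=0,\dots,K-1$ gives the result.
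\end{proof}

\begin{cor}\label{cor:spectral}
For $L\ge2$ and $\epsilon>0$ there are $r>L$ and $q$ with the following property. If $\lmin(\Gamma)\ge-m$ and $M$ is a principal submatrix of $M(\Ho(\Gamma)_q)$ of order $k$, then every $(L,r)$-system $\U$ in the graph of $M$ satisfies
\[
p(\U)+c\beta(\U)\le\frac\gamma\ell\tr M+\epsilon k.
\]
\end{cor}
\begin{proof}
Choose $r$ by Proposition~\ref{prop:spectral} for $\eta=(\ell-m)/2$ and $\epsilon/2$. Put $\epsilon'=\min\{\eta,\epsilon\ell/(2\gamma)\}$, and choose $q$ by Lemma~\ref{lem:local} for $r$ and $\epsilon'$. Then the proposition applies to $M+\epsilon'I$.
\end{proof}

\section{The number of graphs with smallest eigenvalue at least $-m$}

In this section $C$ denotes a constant independent of $n$ and of the graph, whose value may change from line to line.

\subsection{Graphs with an $m$-cover}

\begin{lemma}\label{lem:covers}
The following statements hold, where $l_m(0)=1$.
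\begin{enumerate}
\item For a vertex $x$ of a graph, at most $m+2^{m^3}$ cliques containing $x$ occur in the $m$-covers of this graph.
\item $\log l_m(n)=mn(\log n-\log\log n+O(1))$.
\item For every $\epsilon>0$ there is $C$ such that $l_m(n-k)\le C^kn^{-(m-\epsilon)k}\,l_m(n)$ for $1\le k\le n$.
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex outside a member of an $m$-cover has at most $m$ neighbors in it. If $K$ is a member of one cover with $|K|>m^2$, then some member $K'$ of any other cover contains more than $m$ vertices of $K$. Thus $K\subseteq K'$ and $K'\subseteq K$. So all covers have the same members of size greater than $m^2$. The other members through $x$ lie in a fixed set of at most $m^3$ vertices. This proves (i).

An $m$-cover can be described by a partition of an $mn$-set, so the usual estimate for Bell numbers gives the upper bound in (ii). For the lower bound put $v=\lceil n/\log n\rceil$. For large $n$, a greedy choice gives at least $(\frac12\binom vm)^n$ sequences of $n$ subsets of size $m$ of a $v$-set, any two of which share at most one point. Each sequence yields a graph with an $m$-cover. A graph has at most $C^n$ covers by (i), and a cover comes from at most $v^v\le C^n$ sequences. This proves (ii).

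For (iii), assume $\epsilon<1/2$. At most $n^{(m-\epsilon)n}$ graphs have a cover with at most $n^{1-\epsilon/m}$ members. So by (ii), for large $n$, at least $l_m(n)/2$ graphs have a cover with $v>n^{1-\epsilon/m}$ members. Only $m^2n=o(v^2)$ ordered pairs of members can intersect, so there are at least $v^m/2$ ordered $m$-tuples of pairwise disjoint members. At most $m!\,m^m$ of these have the same union. Joining a new vertex to such a union gives a graph with an $m$-cover. Since also $l_m(n)\ge l_m(n-1)$, we get $l_m(n)\ge C^{-1}n^{m-\epsilon}l_m(n-1)$ for all $n\ge1$. Now use $n!/(n-k)!\ge(n/e)^k$.
\end{proof}

\subsection{The case $m\le7$}

\begin{theorem}\label{thm:small}
Let $2\le m\le7$. Then $g_m(n)=(1+O(n^{-\kappa}))\,l_m(n)$ for some $\kappa>0$.
\end{theorem}
\begin{proof}
Put
\[
\delta=\min\Bigl\{\frac c{4(2D+c)},\frac1{D^2+1}\Bigr\},\qquad\epsilon=\frac\delta{m+1}.
\]
Choose $L$ with $m/(L-1)\le\epsilon$, and then $r$ and $q$ by Corollary~\ref{cor:spectral}.

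Let $\Gamma$ be a graph on $\{1,\dots,n\}$ with $\lmin(\Gamma)\ge-m$ and without an $m$-cover. Put $\Ho=\Ho(\Gamma)$, $S=M(\Ho)$, $X=\{x\mid S_{xx}>0\}$ and $j=|X|$. By Proposition~\ref{prop:normal}(i), every vertex outside $X$ has exactly $m$ fat neighbors and a zero row in $S$. In particular $j\ge1$.

Call a fat vertex \emph{small} if it has fewer than $q$ neighbors, and \emph{large} otherwise. For every small $f$ with neighbors both in and outside $X$, choose one neighbor outside $X$. Let $Z$ consist of $X$ and the chosen vertices, and put
\[
k=|Z|\le(m+1)j,\qquad M=M(\Ho_q)[Z],\qquad\Lambda=\tr M.
\]
Thus $M_{xy}-S_{xy}$ is the number of small fat vertices adjacent to $x$ and $y$, and $1\le M_{xx}\le m$. The graph $H$ of $M$ has maximum degree at most $D+Dq$. Let $\U=\U(H)$ be given by Proposition~\ref{prop:count}.

\begin{claim}\label{cl:1}
$\frac L{L-1}\,p(\U)\le\Lambda-\delta j$.
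\end{claim}
For $x\in Z$, let $N_x$ be the set of vertices $y$ such that $xy$ is an edge of a piece, and compute $t_{xy}$ in that piece. By (\ref{eq:foster}),
\[
p(\U)\le\sum_{x\in Z}\sum_{y\in N_x}\frac1{t_{xy}+2}.
\]
If $y\in N_x$, then $S_{xy}\ne0$, or $x$ and $y$ have a common small fat neighbor. The first case occurs only for $x\in X$, and then for at most $D$ vertices $y$. For these we use
\[
\frac1{t_{xy}+2}\le\frac1{4D}+\frac D{(t_{xy}+2)^2}.
\]
For the second case, let $f$ be a small fat neighbor of $x$, put $Y=N_x\cap N(f)$, and let $y\in Y$. All but at most $D$ of the other vertices $z\in Y$ satisfy $S_{yz}=0$, and hence $M_{yz}\ge1$. The triangle $xyz$ then has two edges in pieces, so it lies in one piece. Thus $t_{xy}\ge|Y|-1-D$, and
\[
\frac1{t_{xy}+2}\le\frac1{|Y|}+\frac D{(t_{xy}+2)^2}.
\]
The number of pairs $(x,f)$ considered here is $\Lambda-\tr S\le\Lambda-j$. Summing, we obtain
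\[
p(\U)\le\Lambda-\tfrac34j+2D\beta(\U).
\]
On the other hand, since $\gamma=\ell$, Corollary~\ref{cor:spectral} gives $p(\U)+c\beta(\U)\le\Lambda+\delta j$. Eliminating $\beta(\U)$ yields $p(\U)\le\Lambda-2\delta j$. As $p(\U)/(L-1)\le mk/(L-1)\le\delta j$, the claim follows.

Call $x\in Z$ \emph{marked} if it has a common large fat neighbor with some neighbor $y<x$ in $H$. Let $w$ be the number of marked vertices.

\begin{claim}\label{cl:2}
$\Lambda+w-k\ge\delta j$.
\end{claim}
Since $\delta\le1/(D^2+1)$, it suffices to show that each $x\in X$ is within distance $2$ in $\TS(\Ho)$ of a vertex $z$ which is marked or has $M_{zz}\ge2$. Suppose not. Then the vertices $z$ within distance $2$ of $x$ have $S_{zz}=1$ and no small fat neighbors. If $S_{yz}<0$ for two of them, then they have a common large fat neighbor and are adjacent in $H$, so one of them is marked. Hence the entries of $S$ on these vertices are $0$ or $1$. By Proposition~\ref{prop:normal}(i), the relation $S_{yz}=1$ is transitive on them. So they form a component with an all-ones block, contrary to Proposition~\ref{prop:normal}(ii). This proves the claim.

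Let $Z'$ be the union of $Z$ and the sets $N(f)$, where $f$ is small and has a neighbor in $Z$. Put $k'=|Z'|$, so that $k'\le C_1j$ with $C_1=(m+1)(mq+1)$. For given $(j,k,k',\Lambda,w)$, we encode $\Gamma$ as follows.
\begin{enumerate}
\item We specify $Z$, $H$ and $M$. By Claim~\ref{cl:1} and Proposition~\ref{prop:count}, there are at most $\binom nkC^jk^{\Lambda-\delta j}$ possibilities.
\item For each small $f$ with a neighbor in $Z$, we specify $N(f)\cap Z$ and $|N(f)|$. The set $N(f)\cap Z$ is connected in $H$. This follows from Proposition~\ref{prop:normal}(iii) if $N(f)\subseteq X$. Otherwise the set contains a vertex outside $X$, which is adjacent in $H$ to all its other vertices. As the set has fewer than $q$ vertices, there are at most $C^j$ possibilities in all.
\item For each such $f$, we list the vertices of $N(f)\setminus Z$. This determines $Z'$.
\item We specify $\Gamma'=\Gamma-Z'$. The non-empty sets $N(f)\setminus Z'$ form an $m$-cover of $\Gamma'$, so there are at most $l_m(n-k')$ possibilities.
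\item We specify the remaining fat neighbors of the vertices of $Z'$. For this, list $m$ copies of every clique occurring in some $m$-cover of $\Gamma'$, and $mn$ copies of the empty set. The list has at most $Cn$ entries by Lemma~\ref{lem:covers}(i). We identify the remaining fat vertices $f$ with distinct entries equal to $N(f)\setminus Z'$.
\end{enumerate}
These data determine $\Gamma'$, the matrix $S$, and the neighbors of all fat vertices adjacent to $Z'$. Hence they determine $\Gamma$.

A vertex $x\in Z$ has $m-M_{xx}$ large fat neighbors, and a vertex of $Z'\setminus Z$ has $m$ fat neighbors. So steps (iii) and (v) record $mk'-\Lambda$ edges between slim and fat vertices, each in at most $Cn$ ways. If we proceed in increasing order, then one large fat neighbor of each marked vertex can be copied from an earlier neighbor in $H$, in a bounded number of ways. The number of graphs with the given parameters is therefore at most
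\begin{align*}
C^j\binom nk k^{\Lambda-\delta j}n^{mk'-\Lambda-w}\,l_m(n-k')
&\le C^j\Bigl(\frac kn\Bigr)^{\Lambda+w-k}k^{-\delta j}n^{mk'}\,l_m(n-k')\\
&\le C^jn^{mk'-\delta j}\,l_m(n-k')\\
&\le C^jn^{-\delta j/2}\,l_m(n).
\end{align*}
Here we used Claim~\ref{cl:2}, and then Lemma~\ref{lem:covers}(iii) with $\delta/(2C_1)$ in place of $\epsilon$. For each $j$ there are $O(j^4)$ choices of the other parameters. Summing over $j\ge1$ proves the theorem with $\kappa=\delta/2$.
\end{proof}

\subsection{The case $m\ge8$}

\begin{lemma}\label{lem:crude}
Fix $q$, $2\le L\le r$ and $\theta\ge0$. Consider the graphs $\Gamma$ on $\{1,\dots,n\}$ with $\lmin(\Gamma)\ge-m$ such that every $(L,r)$-system $\U$ in the graph of $M=M(\Ho(\Gamma)_q)$ satisfies $p(\U)\le\tr M+\theta n$. Their number is at most $C^nn^{(m+\theta)nL/(L-1)}$.
\end{lemma}
\begin{proof}
Fix $\Lambda=\tr M\in\{0,\dots,mn\}$. By Proposition~\ref{prop:count} there are at most $C^nn^{(\Lambda+\theta n)L/(L-1)}$ matrices $M$. Given $M$, the fat neighbors of all slim vertices in $\Ho(\Gamma)_q$ can be chosen in at most $(mn)^{mn-\Lambda}$ ways. These data determine $\Gamma$.
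\end{proof}

\begin{theorem}\label{thm:large}
Let $m\ge8$. Then, for large $n$,
\[
C^{-n}n^{(m^2+3)n/8}\le g_m(n)\le n^{(m^2+7)n/8}.
\]
\end{theorem}
\begin{proof}
Put $d=\lfloor m^2/4\rfloor+1\ge(m^2+3)/4$. For large even $n$, there are at least $C^{-n}n^{dn/2}$ labelled $d$-regular graphs on $n$ vertices \cite{Bol}. Huang, McKenzie and Yau \cite{HMY} proved that, for fixed $d\ge3$, a proportion of them bounded away from zero has smallest eigenvalue at least $-2\sqrt{d-1}$. As $2\sqrt{d-1}\le m$, this gives the lower bound. For odd $n$, add an isolated vertex.

By Corollary~\ref{cor:spectral}, Lemma~\ref{lem:crude} applies to all graphs counted by $g_m(n)$, with $\theta=(\gamma/\ell-1)m+\epsilon$. Since $\ell>m$, we have $(m+\theta)L/(L-1)<\gamma=(m^2+7)/8$ for small $\epsilon$ and large $L$.
\end{proof}

\section{Integrable graphs}

In this section we show that $s$-integrability restricts the pieces much more than the eigenvalue bound does. The first lemma extends an argument given in \cite{KYY} for $s=1$ and $m=3$.

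\begin{lemma}\label{lem:sunflower}
Let $s$ and $D'$ be given, and let $q$ be sufficiently large. If $\Ho$ is $D'$-sparse and $A+mI$ is $s$-integrable, where $A$ is the adjacency matrix of the slim subgraph, then $M(\Ho_q)$ is $s$-integrable.
\end{lemma}
\begin{proof}
Let $\phi(x)$ be integer vectors with Gram matrix $s(A+mI)$. Each has at most $sm$ non-zero coordinates. Let $k$ be large in terms of $s$, $m$ and $D'$, and let $q$ be large in terms of $k$. For a fat vertex $f$ of $\Ho_q$, the set $N(f)$ contains a large clique. By the sunflower lemma \cite{ER} and the pigeonhole principle, this clique contains vertices $y_1,\dots,y_k$ with $\phi(y_i)=u_f+p_i$, where the integer vectors $u_f,p_1,\dots,p_k$ have pairwise disjoint supports. As $y_1\sim y_2$, we have $(u_f,u_f)=s$.

For a slim vertex $x$, choose $i$ such that $y_i$ is generic for $(x,f)$ and $(\phi(x),p_i)=0$. We see that $(\phi(x),u_f)$ is $s$ if $x\in N(f)$, and $0$ otherwise. For a fat vertex $f'\ne f$ of $\Ho_q$, choose $i$ with $y_i\notin N(f')$ and $(u_{f'},p_i)=0$. We see that $(u_f,u_{f'})=0$. Hence the vectors $\phi(x)-\sum_{f\sim x}u_f$ have Gram matrix $sM(\Ho_q)$.
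\end{proof}

\begin{lemma}\label{lem:signs}
For $s$, $\Delta$, $L\ge2$ and $\epsilon>0$ there is $r\ge L$ with the following property. Let $M$ be an $s$-integrable matrix of order $n$ with diagonal entries at most $m$, whose graph has maximum degree at most $\Delta$. Let $\U$ be an $(L,r)$-system in this graph. Then, for all weights $\omega_x\in[0,1]$ and all signs $\xi^U_x=\pm1$ $(x\in U\in\U)$,
\[
\sum_xM_{xx}\omega_x^2+2\sum_{U\in\U}\sum_{xy\in E(U)}M_{xy}\,\omega_x\omega_y\,\xi_x^U\xi_y^U\ge-\epsilon n.
\]
\end{lemma}
\begin{proof}
Write $sM=P^TP$ and $a=sm(\Delta+1)$. Since $|M_{xy}|\le m$, the eigenvalues of $sM$ are at most $a$. So every row of $P$ has at most $a$ non-zero entries. Choose $\tau\in(0,1)$ with $(1-\tau)m\Delta\le\epsilon/2$, then a positive integer $R$ with $\tau^Ram\le\epsilon/2$, and put $r=a^2RL$.

A \emph{chain} of length $d$ is a path $x_0U_1x_1\cdots U_dx_d$ in the incidence graph of vertices and pieces. Its \emph{value} is $\tau^d\prod_i\xi_{x_{i-1}}^{U_i}\xi_{x_i}^{U_i}$. By Lemma~\ref{lem:tree}, two vertices $x,y$ are joined by at most one chain of length at most $R$. Let $K_{xy}$ be its value, and put $K_{xy}=0$ if there is none. Thus $K_{xx}=1$, and $K_{xy}=0$ for every edge $xy$ in no piece.

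Let $W$ be the support of a row $\rho$ of $P$. Take all pieces on chains of length at most $R$ between vertices of $W$. Their incidence graph is a forest, by Lemma~\ref{lem:tree}. For $x,y\in W$, let $K'_{xy}$ be the value of the chain joining them in this forest, with $K'_{xx}=1$, and $K'_{xy}=0$ if there is no chain. Then $|K_{xy}-K'_{xy}|\le\tau^R$.

The matrix $K'$ is a covariance matrix. Indeed, retain each of these pieces independently with probability $\tau$. On each resulting component, choose at random one of the two $\pm1$-valued functions which agree with $\pm\xi^U$ on every retained piece $U$. It follows that
\[
\sum_{x,y}\rho_x\rho_y\,\omega_x\omega_yK_{xy}\ge-\tau^Ra\sum_x\rho_x^2.
\]
Summing over the rows gives $\sum_{x,y}M_{xy}\omega_x\omega_yK_{xy}\ge-\epsilon n/2$. This sum differs from the one in the statement by at most $(1-\tau)m\Delta n\le\epsilon n/2$.
\end{proof}

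\begin{theorem}\label{thm:counter}
Let $s$ be a positive integer.
\begin{enumerate}
\item There is a connected graph with maximum degree $4$ and smallest eigenvalue at least $-3$ which is not $s$-integrable.
\item There are connected graphs with arbitrarily large minimum degree and smallest eigenvalue at least $-4$ which are not $s$-integrable.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r$ from Lemma~\ref{lem:signs} with $m=3$, $\Delta=4$, $L=2$ and $\epsilon=1/100$. A large random cubic graph has girth greater than $r$ with probability bounded away from zero \cite{Bol}. With probability tending to $1$, all its eigenvalues except the largest have absolute value at most $2\sqrt2+o(1)$ \cite{Fr}. So there is a connected cubic graph $\Gamma_0$ of girth greater than $r$ with $\lmin(\Gamma_0)\ge-17/6$. Let $n$ be its order, and let $Z$ be a maximal set of vertices with pairwise distances at least $3$. Then $|Z|\ge n/10$. Form $\Gamma$ by attaching a leaf $z'$ to each $z\in Z$, and let $A$ be its adjacency matrix.

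For a real vector $w$, put $Q=\sum_{xy\in E(\Gamma_0)}(w_x+w_y)^2$. Then $Q\ge\frac16\sum_{x\in\Gamma_0}w_x^2$, and so $Q\ge\frac14Q+\frac18\sum_{x\in\Gamma_0}w_x^2$. The closed neighborhoods of the vertices of $Z$ are disjoint, and $\frac14(w_z+w_y)^2+\frac18w_y^2\ge\frac1{12}w_z^2$. Hence $Q\ge\frac38\sum_{z\in Z}w_z^2$, and
\[
w^T(A+3I)w=Q+\sum_{z\in Z}(3w_{z'}^2+2w_zw_{z'})\ge Q-\frac13\sum_{z\in Z}w_z^2\ge0.
\]
Thus $\lmin(\Gamma)\ge-3$.

The edges of $\Gamma$ form a $(2,r)$-system. Give the two ends of each edge opposite signs, and put $\omega=1$ on $\Gamma_0$ and $\omega=1/3$ on the leaves. For $M=A+3I$, the sum in Lemma~\ref{lem:signs} equals
\[
3n+\tfrac13|Z|-3n-\tfrac23|Z|\le-n/30.
\]
Since $\Gamma$ has at most $2n$ vertices, $A+3I$ is not $s$-integrable. This proves (i).

For (ii), join each vertex $x$ of $\Gamma$ completely to a new $k$-clique $K_x$, and let $A'$ be the adjacency matrix of the result. Attaching a fat vertex to each set $K_x\cup\{x\}$ gives a $4$-sparse Hoffman graph $\Ho$. With $m=4$, we have $M(\Ho)=(A+3I)\oplus3I$. So $A'+4I=M(\Ho)+FF^T$ is positive semidefinite. By Lemma~\ref{lem:sunflower}, it is not $s$-integrable for large $k$.
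\end{proof}

\begin{prop}\label{prop:integrable}
For all $m\ge2$ and $s\ge1$, we have $i_{m,s}(n)\le n^{(m+o(1))n}$.
\end{prop}
\begin{proof}
We use the following form of Edwards' bound \cite{PT}. If a symmetric integer matrix $M$ has a connected graph $U$, then there are signs $\xi_x$ with
\[
2\sum_{xy\in E(U)}M_{xy}\xi_x\xi_y\le-(|U|-1).
\]
To see this by induction, note that it is trivial for one vertex and additive at a cut vertex. If there is no cut vertex, then by Lemma~\ref{lem:grow} some edge $xy$ leaves $U-\{x,y\}$ connected or empty. Sign that graph by induction, and choose $\xi_x,\xi_y$ with $M_{xy}\xi_x\xi_y\le-1$. After reversing both of these signs if necessary, the remaining edges contribute at most $0$.

Now choose $q$ by Lemma~\ref{lem:sunflower} with $D'=D$. Given $L$ and $\epsilon$, choose $r$ by Lemma~\ref{lem:signs} with $\Delta=D+Dq$. If $\Gamma$ is counted by $i_{m,s}(n)$, then $M=M(\Ho(\Gamma)_q)$ is $s$-integrable. Using the above signs on each piece and $\omega=1$, we get $p(\U)\le\tr M+\epsilon n$ for every $(L,r)$-system $\U$. Lemma~\ref{lem:crude}, which holds for every $m$, gives $i_{m,s}(n)\le C^nn^{(m+\epsilon)nL/(L-1)}$. As $\epsilon$ and $L$ are arbitrary, the result follows.
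\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be chosen uniformly at random from the graphs on $\{1,\dots,n\}$ with smallest eigenvalue at least $-m$, and let $n\to\infty$.
\begin{enumerate}
\item If $2\le m\le7$, then with probability tending to $1$, $\Gamma$ is the intersection graph of a linear $m$-uniform hypergraph.
\item If $m\ge8$, then for every fixed $s$ the probability that $\Gamma$ is $s$-integrable tends to $0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{thm:small}. Part (ii) follows from Theorem~\ref{thm:large} and Proposition~\ref{prop:integrable}, since $(m^2+3)/8>m$ for $m\ge8$.
\end{proof}

For $m\ge8$, Theorem~\ref{thm:large} determines $\log g_m(n)/(n\log n)$ only up to an interval of length $1/2$. We expect that for even $m\ge8$ this ratio tends to $(m^2+4)/8$, the value given by Ramanujan graphs.

\end{document}
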